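\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\widehat{\mathbb{C}}}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Removability and rigidity of circle domains]{Short proofs of Younsi's theorems on removability and rigidity of circle domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Circle domains, rigidity, removability, quasiconformal mappings, area theorem, Baire category.}
\subjclass[2020]{Primary 30C20, 30C35; secondary 30C62.}

\begin{abstract}
Younsi proved that conformal rigidity and quasiconformal rigidity are the same property of a circle domain. His proof uses David maps and, through a lemma of He and Schramm, Sullivan's work on Kleinian groups. We give a short proof that uses neither: the first is replaced by Baire's theorem and the second by an elementary area inequality. We also shorten the proof of his theorem on countable unions of quasicircles and removable Cantor sets.
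\end{abstract}

\maketitle

\section{Introduction}

A \emph{circle domain} is a domain $\Omega$ in the Riemann sphere $\Sph$ whose boundary components are all round circles or points. Koebe conjectured that every domain can be mapped conformally onto a circle domain, and proved this in the finitely connected case. He and Schramm \cite{HS93} settled the countably connected case. In both cases the map is unique up to a M\"obius transformation. Uniqueness can fail in general, and its study involves the following notions.

\begin{definition}
A circle domain $\Omega$ is \emph{conformally rigid} if each conformal map from $\Omega$ onto a circle domain extends to a M\"obius transformation. It is \emph{quasiconformally rigid} if each quasiconformal map from $\Omega$ onto a circle domain extends to a quasiconformal map of $\Sph$.
\end{definition}

\begin{definition}
A compact set $E$ is \emph{conformally removable} if the only homeomorphisms of $\Sph$ that are conformal on $\Sph\setminus E$ are the M\"obius transformations.
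\end{definition}

He and Schramm \cite{HS94} conjectured the equivalence of three conditions on a circle domain $\Omega$:
\begin{description}
\item[(A)] $\Omega$ is conformally rigid;
\item[(B)] $\partial\Omega$ is conformally removable;
\item[(C)] all Cantor subsets of $\partial\Omega$ are conformally removable.
\end{description}
Rajala \cite{Raj} has shown that (A) implies neither (B) nor (C). Proofs of Koebe's conjecture and of the implication from (B) to (A) were recently announced by OpenAI \cite{OA1,OA2}. Assuming these, Ntalampekos \cite{Nta} showed that (C) implies (A) in the form that allows all compact sets of point components, and that conformal removability is a local property. We use none of these results. See \cite{NY26} for a survey of earlier work.

The purpose of this note is to give simpler proofs of the two main results of Younsi \cite{You}. The first concerns (B) and (C).

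\begin{theorem}[Younsi]\label{BC}
Conditions \textup{(B)} and \textup{(C)} are equivalent for every circle domain whose boundary is a countable union of circles, Cantor sets and points.
\end{theorem}

It is a special case of a statement about unions.

\begin{theorem}[Younsi]\label{Union}
Suppose that a compact set $E\subset\C$ is a countable union of quasicircles $\Gamma_j$, Cantor sets $C_k$ and points $z_l$. Then $E$ is conformally removable exactly when all the $C_k$ are.
\end{theorem}

We keep Younsi's category argument for Theorem \ref{Union}. His treatment of the Cantor sets goes through quasiconformal removability, a quasiconformal extension theorem, and a theorem of Kaufman and Wu \cite{KW}. We replace these by one application of the uniformization theorem, using the gluing device familiar from conformal welding.

The second result is the deeper one, and is our main concern.

\begin{theorem}[Younsi]\label{Main}
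For every circle domain, conformal rigidity and quasiconformal rigidity are equivalent.
\end{theorem}

\begin{corollary}[Younsi]\label{Inv}
If two circle domains correspond under a quasiconformal map of $\Sph$ and one of them is conformally rigid, then so is the other.
\end{corollary}

Conformal rigidity implies quasiconformal rigidity by a deformation argument of Sibner \cite{Sib}, which we include. For the converse we follow the division into two steps made in \cite{You}, but prove each step differently.

The first step is that a quasiconformally rigid domain has boundary of area zero. Sibner's deformation alone does not give this, because the maps it produces are quasiconformal on $\Sph$. Younsi constructs a group-invariant coefficient of unbounded dilatation, verifies a doubly exponential area estimate for it, and applies David's theory \cite{Dav} of the degenerate Beltrami equation. We apply Baire's theorem to the closure of the family of ordinary quasiconformal deformations. No estimate is needed, and no degenerate equation is solved.

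The second step is that, if $\partial\Omega$ has area zero, a conformal map onto a circle domain that extends quasiconformally to $\Sph$ is M\"obius. In \cite{You} this comes from \cite[Lemma 2.2]{HS95}, which rests on Sullivan's theorem \cite{Sul}. Another known route, found by Bonk, Kleiner and Merenkov \cite{BKM} for Schottky sets, is to build an equivariant quasiconformal extension by infinitely many reflections and to differentiate it at points of the limit set. We instead integrate the Jacobian of $g(z)-z$, where $g$ is the given extension. No reflections are involved in this step.

The idea of proving uniqueness by studying the difference of two maps is classical; see Shiffman \cite{Shi}. Our inequality \eqref{small} is an integrated form of the circle index lemma of He and Schramm \cite{HS93}, although its proof needs no topology. The argument of \cite{OA2}, for a different theorem, also ends by comparing a flux with source and target areas.

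Section \ref{Prelim} lists the textbook facts that we use, and Section \ref{SecUnion} proves Theorems \ref{BC} and \ref{Union}. Sibner's deformation is presented in Section \ref{SecDef}, and Theorem \ref{Main} is proved in Section \ref{SecMain}. These two sections are independent of Section \ref{SecUnion}. We end with two remarks in Section \ref{SecRem}.

\section{Preliminaries}\label{Prelim}

We write $m$ for area. An orientation-preserving homeomorphism $f$ is \emph{$K$-quasiconformal} if it lies in $W^{1,2}_{\mathrm{loc}}$ and $|f_{\bar z}|\le\frac{K-1}{K+1}|f_z|$ almost everywhere. A \emph{Beltrami coefficient} is a measurable function $\mu$ with $\|\mu\|_\infty<1$, and the coefficient of $f$ is $f_{\bar z}/f_z$. A homeomorphism of $\Sph$ is \emph{normalized} if it fixes $0$, $1$ and $\infty$. Uniform convergence refers to the spherical metric $\sigma$.

The following facts can be found in \cite{LV}; see also \cite{AIM}.

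\begin{enumerate}[(Q1)]
\item Quasiconformal maps are closed under composition and inversion, and those with coefficient $0$ are conformal. If $f$ is a quasiconformal map between plane domains, then $f_z\ne0$ almost everywhere, and $m(f(A))=\int_A(|f_z|^2-|f_{\bar z}|^2)\,dm$ for measurable $A$.
\item (Measurable Riemann mapping theorem.) Each Beltrami coefficient $\mu$ on $\Sph$ is the coefficient of a unique normalized quasiconformal map $f^\mu$. If two quasiconformal maps $f,g$ of a domain have the same coefficient, then $f\circ g^{-1}$ is conformal.
\item The normalized $K$-quasiconformal maps of $\Sph$ form a compact set under uniform convergence. If $\sup_n\|\mu_n\|_\infty<1$ and $\mu_n\to\mu$ almost everywhere, then $f^{\mu_n}\to f^\mu$ uniformly.
\item A homeomorphism of an open set that is $K$-quasiconformal off a circle is $K$-quasiconformal on the whole set.
\end{enumerate}

We also use that two $W^{1,2}_{\mathrm{loc}}$ functions have the same derivatives almost everywhere on the set where they coincide \cite[Lemma 7.7]{GT}. In Section \ref{SecUnion} we use the uniformization theorem: a Riemann surface homeomorphic to the sphere is conformally equivalent to $\Sph$.

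\section{Proof of Theorem \ref{Union}}\label{SecUnion}

\begin{lemma}\label{Glue}
Let $L\subset\C$ be compact and conformally removable, and let $V\supset L$ be open. A homeomorphism $f$ of $\Sph$ that is conformal on $V\setminus L$ is conformal on $V$.
\end{lemma}

\begin{proof}
Define a complex structure on the sphere by taking $f$ as a chart on $V$ and the identity as a chart on $\Sph\setminus L$. The two are compatible, since $f$ is conformal on the overlap $V\setminus L$. Uniformization gives a homeomorphism $h$ of $\Sph$ such that $h$ is conformal off $L$ and $h\circ f^{-1}$ is conformal on $f(V)$. As $L$ is removable, $h$ is M\"obius. Hence $f$ is conformal on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Union}]
Removability passes to compact subsets, which gives one direction. Suppose that all $C_k$ are removable, and let $f$ be a homeomorphism of $\Sph$ that is conformal off $E$. Let $Z\subset E$ be the compact set of points near which $f$ is not conformal, and suppose that $Z\neq\emptyset$. By Baire's theorem, there are an open set $U\subset\C$ and a set $F$ among the $\Gamma_j$, $C_k$, $\{z_l\}$ such that
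\[
\emptyset\ne U\cap Z\subset F.
\]

Suppose that $F=\varphi(\mathbb T)$, where $\mathbb T$ is the unit circle and $\varphi$ is quasiconformal on $\Sph$. By (Q4), $f\circ\varphi$ is quasiconformal on $\varphi^{-1}(U)$, so $f$ is quasiconformal on $U$. Since $m(F)=0$, it is conformal on $U$ by (Q1). This contradicts $U\cap Z\neq\emptyset$.

Otherwise $F$ is removable and totally disconnected. The compact set $F\cap Z$ then has a base of relatively clopen sets, so one of these, $L$, satisfies $\emptyset\neq L\subset U\cap Z$. It is compact, removable, and relatively open in $U\cap Z$. Choose an open set $V\subset U$ with $V\cap Z=L$. By Lemma \ref{Glue}, $f$ is conformal on $V$, again a contradiction.

Thus $Z=\emptyset$, and $f$ is M\"obius.
\end{proof}

Theorem \ref{BC} follows by moving a point of $\Omega$ to $\infty$ and taking $E=\partial\Omega$.

\section{Quasiconformal deformation of circle domains}\label{SecDef}

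Let $\Omega$ be a circle domain containing $\infty$. Its complementary components are points and closed disks, so there is a partition
\begin{equation}\label{partition}
\Sph=\Omega\sqcup\partial\Omega\sqcup\bigsqcup_jD_j,
\end{equation}
where the $D_j\subset\C$ are the open disks bounded by the boundary circles of $\Omega$. There are at most countably many of them, possibly none.

The next proposition is Sibner's construction \cite{Sib}, together with its continuity in the coefficient.

\begin{proposition}\label{Deform}
To each Beltrami coefficient $\mu$ on $\overline\Omega$ one can assign a normalized quasiconformal map $w_\mu$ of $\Sph$ so that:
\begin{enumerate}[\rm(i)]
\item the coefficient of $w_\mu$ equals $\mu$ almost everywhere on $\overline\Omega$;
\item $w_\mu(\Omega)$ is a circle domain;
\item if $\sup_n\|\mu_n\|_\infty<1$ and $\mu_n\to\mu$ almost everywhere, then $w_{\mu_n}\to w_\mu$ uniformly.
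\end{enumerate}
\end{proposition}

\begin{proof}
Let $R_j$ be the reflection in $\partial D_j$. If a quasiconformal map $w$ has coefficient $\nu$, then $\overline{w\circ R_j}$ has coefficient
\[
R_j^*\nu=\overline{\nu\circ R_j}\;\frac{(R_j)_{\bar z}}{\overline{(R_j)_{\bar z}}},
\]
and $R_j^*R_j^*\nu=\nu$. Define $R\colon\bigcup_jD_j\to\Sph$ by $R=R_j$ on $D_j$. The sets $A_0=\overline\Omega$ and $A_{i+1}=R^{-1}(A_i)$, $i\ge0$, are pairwise disjoint, because $R$ is not defined on $A_0$. Put $\tilde\mu=\mu$ on $A_0$, then inductively $\tilde\mu=R_j^*\tilde\mu$ on $A_{i+1}\cap D_j$, and finally $\tilde\mu=0$ outside $\bigcup_iA_i$. Then $\|\tilde\mu\|_\infty=\|\mu\|_\infty$, and we set $w_\mu=f^{\tilde\mu}$.

Part (i) is clear. In (iii), induction on $i$ shows that $\tilde\mu_n\to\tilde\mu$ almost everywhere on each $A_i$, so (Q3) applies.

For (ii), note that $\tilde\mu=R_j^*\tilde\mu$ almost everywhere on $D_j$; at points outside $\bigcup_iA_i$ both sides vanish. Applying $R_j^*$ gives the same identity on $R_j(D_j)$, so it holds almost everywhere on $\Sph$. By (Q2), $w_\mu\circ R_j\circ w_\mu^{-1}$ is anti-M\"obius. Its fixed point set is $w_\mu(\partial D_j)$. An anti-M\"obius map with three fixed points is the reflection in the circle through them, so $w_\mu(\partial D_j)$ is a circle.
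\end{proof}

\section{Proof of Theorem \ref{Main}}\label{SecMain}

Both kinds of rigidity are M\"obius invariant, so we assume that $0,1,\infty\in\Omega$.

\begin{lemma}\label{ZeroArea}
If every conformal map from $\Omega$ onto a circle domain extends to a quasiconformal map of $\Sph$, then $m(\partial\Omega)=0$.
\end{lemma}

\begin{proof}
The normalized homeomorphisms of $\Sph$ form a complete metric space under
\[
d(g,h)=\sup_{\Sph}\sigma(g,h)+\sup_{\Sph}\sigma(g^{-1},h^{-1}).
\]
By uniform continuity of $h^{-1}$, a sequence in this space converges to an element $h$ as soon as it converges to $h$ uniformly. Let $X$ be the closure in this space of the family
\[
\{w_\mu:\ \mu=0\text{ on }\Omega\}.
\]
Every $h\in X$ is conformal on $\Omega$, being an injective uniform limit of conformal maps. Each $h(\partial D_j)$ is a Hausdorff limit of circles and is not a point, so it is a circle. Thus $h(\Omega)$ is a circle domain. The hypothesis now says that $X=\bigcup_{K=1}^\infty X_K$, where
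\[
X_K=\{h\in X:\ h|_\Omega\text{ extends to a $K$-quasiconformal map of }\Sph\}.
\]
These extensions are normalized, so each $X_K$ is closed by (Q3). By Baire's theorem, some $X_K$ has nonempty interior in $X$. By density, this interior contains a map $w_\mu$ with $\mu=0$ on $\Omega$.

Suppose that $m(\partial\Omega)>0$. Choose $p\in\partial\Omega$ such that all the sets $E_n=\{z\in\partial\Omega:|z-p|<1/n\}$ have positive area. Let $\mu_n=K/(K+1)$ on $E_n$ and $\mu_n=\mu$ elsewhere. Then $w_{\mu_n}\in X$, and $w_{\mu_n}\to w_\mu$ by Proposition \ref{Deform}(iii). So for large $n$ the map $w_{\mu_n}$ coincides on $\Omega$ with a $K$-quasiconformal map $g$ of $\Sph$. By continuity the two maps coincide on $\partial\Omega$, and hence they have the same derivatives almost everywhere on $E_n$. There the coefficient of $g$ is therefore $K/(K+1)$, which exceeds $(K-1)/(K+1)$. This is a contradiction.
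\end{proof}

\begin{lemma}\label{Area}
Suppose that $m(\partial\Omega)=0$. If a quasiconformal map $g$ of $\Sph$ is conformal on $\Omega$ and $g(\Omega)$ is a circle domain, then $g|_\Omega$ is the restriction of a M\"obius transformation.
\end{lemma}

\begin{proof}
Fix a disk $B=\{|z|<\rho\}$ containing $\Sph\setminus\Omega$. After postcomposing with a M\"obius transformation, we have
\[
g(z)=z+\sum_{n\ge1}b_nz^{-n}\qquad(|z|\ge\rho).
\]
Consider the Jacobian of $g(z)-z$, namely
\[
q=|g_z-1|^2-|g_{\bar z}|^2=\bigl(|g_z|^2-|g_{\bar z}|^2\bigr)+1-2\operatorname{Re}g_z.
\]
It is integrable on $B$ and equals $|g'-1|^2$ on $\Omega\cap B$. For any disk $D$ with center $a$ and radius $r$, (Q1) and Green's formula give
\begin{equation}\label{disk}
\int_Dq\,dm=m(g(D))+\pi r^2-r\operatorname{Re}\int_0^{2\pi}g(a+re^{i\theta})\,e^{-i\theta}\,d\theta.
\end{equation}
(Green's formula holds for the continuous Sobolev function $g$ by mollification.)

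First take $D=D_j$. Then $g(D_j)$ is a round disk, say with center $c$ and radius $s$. The last integral in \eqref{disk} is unchanged when $g$ is replaced by $g-c$, so its modulus is at most $2\pi s$. Hence
\begin{equation}\label{small}
\int_{D_j}q\,dm\ge\pi s^2+\pi r^2-2\pi rs=\pi(s-r)^2\ge0.
\end{equation}

Next take $D=B$. The last integral in \eqref{disk} is now $2\pi\rho$, and, as in Gronwall's area theorem,
\[
m(g(B))=\frac1{2i}\int_{\partial B}\bar g\,dg=\pi\rho^2-\pi\sum_{n\ge1}n|b_n|^2\rho^{-2n}\le\pi\rho^2.
\]
Hence $\int_Bq\,dm\le0$. By \eqref{partition}, \eqref{small} and $m(\partial\Omega)=0$,
\[
\int_{\Omega\cap B}|g'-1|^2\,dm=\int_Bq\,dm-\sum_j\int_{D_j}q\,dm\le0.
\]
So $g'=1$ on the nonempty open set $\Omega\cap B$. By the identity theorem and the normalization, $g(z)=z$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\Omega$ be quasiconformally rigid. Then $m(\partial\Omega)=0$ by Lemma \ref{ZeroArea}. Any conformal map from $\Omega$ onto a circle domain has a quasiconformal extension to $\Sph$, so by Lemma \ref{Area} it is the restriction of a M\"obius transformation.

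Conversely, let $\Omega$ be conformally rigid, and let $f$ be a quasiconformal map from $\Omega$ onto a circle domain $\Omega^*$. We may assume that $\infty\in\Omega^*$. Apply Proposition \ref{Deform} to $\Omega^*$, with $\mu$ equal to the coefficient of $f^{-1}$ on $\Omega^*$ and to $0$ on $\partial\Omega^*$. By (Q2), $w_\mu\circ f$ is a conformal map from $\Omega$ onto the circle domain $w_\mu(\Omega^*)$. It therefore extends to a M\"obius transformation $T$, and $w_\mu^{-1}\circ T$ is a quasiconformal extension of $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Inv}]
Let $\Omega$ be conformally rigid, and let $\varphi$ be a quasiconformal map of $\Sph$ such that $\varphi(\Omega)$ is a circle domain. If $f$ maps $\varphi(\Omega)$ quasiconformally onto a circle domain, then $f\circ\varphi$ has a quasiconformal extension $G$ by Theorem \ref{Main}, and $G\circ\varphi^{-1}$ extends $f$. So $\varphi(\Omega)$ is quasiconformally rigid, and Theorem \ref{Main} applies again.
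\end{proof}

\section{Concluding remarks}\label{SecRem}

Lemmas \ref{ZeroArea} and \ref{Area} use quasiconformal rigidity only for conformal maps. Thus $\Omega$ is conformally rigid as soon as each conformal map onto a circle domain has some quasiconformal extension to $\Sph$, with no bound required on the dilatation.

The link with the fixed point index, which the proof does not use, is the following. The integral in \eqref{small} equals the integral over $\zeta\in\C$ of the winding number of $(g(z)-z)|_{\partial D_j}$ about $\zeta$. That number is the fixed point index of the circle homeomorphism $(g-\zeta)|_{\partial D_j}$, which is nonnegative by the circle index lemma of \cite{HS93}. Lemma \ref{Area} needs only the sign of the integral. Since $\partial\Omega$ has area zero, it contributes nothing to the computation, however its components accumulate.

\end{document}
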